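# Generalized Langevin Equation: Over-Damped Motion and Universality of the Critical Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a harmonically bound particle with memory kernel $K(t)\propto t^{-\alpha}$, Burov and Barkai found numerically that monotonic relaxation is impossible below a critical exponent $\alpha_c\approx0.40$. We prove that the same number is a sharp threshold for general nonincreasing kernels. (i) An over-damped phase is absent if $t^{\alpha_c}K(t)$ is nondecreasing. It exists if $t^{\alpha_c}K(t)$ is nonincreasing, apart from one explicit marginal family. (ii) If the local decay exponent of $K$ passes monotonically through $\alpha_c$, there is exactly one critical friction strength. (iii) Power laws give sharp bounds on the critical frequency of other kernels, and their own critical frequency vanishes as $(\alpha-\alpha_c)^{1/2}$. The proofs rest on a general property of oscillators with decaying memory: the response function is either positive forever or log-concave up to its first zero.

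## I. Introduction

A trapped particle in a viscoelastic medium is commonly described by the generalized Langevin equation (GLE) [1]. Its normalized position correlation function obeys

$$\ddot C_x(t)+\int_0^tK(t-u)\dot C_x(u)\,du+\omega^2C_x(t)=0,\qquad C_x(0)=1,\quad \dot C_x(0)=0,\tag{1}$$

where $K$ is the memory kernel and $\omega$ is the trap frequency. With instantaneous friction, a weak enough trap always gives over-damped motion, by which we mean that $C_x$ is monotonic. Burov and Barkai [2,3] discovered that memory can remove this phase altogether. For the fractional Langevin equation, where $K\propto t^{-\alpha}$, they found numerically that $C_x$ is non-monotonic at every $\omega>0$ once $\alpha<\alpha_c=0.402\pm0.002$.

Their analysis requires an exact power law, whereas real kernels have cutoffs and crossovers. The oscillation occurs at intermediate times, so the tail of $K$ alone cannot decide whether it appears. We show that $\alpha_c$ is a threshold for the *local exponent* $a(t)=-d\ln K/d\ln t$:

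$$\begin{aligned}a(t)\ge\alpha_c\ \text{ for all }t&\quad\Longrightarrow\quad\text{an over-damped phase exists},\\ 0\le a(t)\le\alpha_c\ \text{ for all }t&\quad\Longrightarrow\quad\text{there is no over-damped phase}.\end{aligned}\tag{2}$$

The only exceptions to the first line are kernels that coincide with the critical power law on an explicit initial interval. The precise statement, Theorem 4, needs no smoothness, convexity or complete monotonicity, and holds at every friction strength. Power laws show that the constant cannot be improved in either line.

Section II introduces the model and reviews earlier work. In Sec. III we determine the shape of the response for an arbitrary kernel and derive a comparison principle. Section IV proves Eq. (2) and treats the phase boundary. Section V gives examples, including kernels whose local exponent crosses $\alpha_c$. Section VI concerns anharmonic and oscillating fields. Three derivations are deferred to the Appendices.

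## II. The Model

We set the mass to one and write $(f*g)(t)=\int_0^tf(t-u)g(u)\,du$. The GLE is

$$\ddot x+K*\dot x+\omega^2x=\xi(t),\qquad\langle\xi(t)\xi(t')\rangle=\Theta K(|t-t'|),\tag{3}$$

where $\Theta$ is the thermal energy. A *memory kernel* will mean a nonincreasing function $K\not\equiv0$ on $(0,\infty)$ that is integrable near zero and has $K(\infty)=0$. The noise requires $K(|t|)$ to be positive definite, but our arguments are deterministic and do not use this.

It is convenient to absorb the trap into the kernel. For any real, locally integrable $M$ define the response $h=h_M$, and $v=v_M=\dot h$, by

$$\dot h+M*h=1,\quad h(0)=0;\qquad\text{hence}\qquad\dot v+M*v=0,\quad v(0)=1.\tag{4}$$

Comparison with Eq. (1) gives

$$\dot C_x=-\omega^2h_{K+\omega^2}.\tag{5}$$

The motion is therefore over-damped exactly when $h_{K+\omega^2}\ge0$. For the free particle, $\Theta h_K$ is the time dependent diffusion coefficient $\frac12\frac{d}{dt}\langle[x(t)-x(0)]^2\rangle$. Zeros and strict positivity of $h$ always refer to $t>0$.

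By Picard iteration and Gronwall's inequality, $h_M$ on $[0,L]$ depends only on $M$ on $(0,L)$, and the dependence is locally Lipschitz from $L^1(0,L)$ to $C^2[0,L]$. Since $\dot h(0)=1$, the condition "$h>0$ on $(0,L]$" is open in $M$. The condition "$h\ge0$ on $[0,L]$" is closed.

We need a few elementary identities. A change of the time unit gives

$$h_{\lambda^2M(\lambda\,\cdot)}(t)=\lambda^{-1}h_M(\lambda t).\tag{6}$$

The solution of $\dot y+M*y=R$ with $y(0)=0$ is $y=v_M*R$. Applied to $y=h_{M+N}-h_M$, this gives

$$h_{M+N}=h_M-v_M*h_{M+N}*N=h_M-p*N+O(\|N\|_{L^1}^2),\qquad p=v_M*h_M,\tag{7}$$

uniformly on bounded intervals. For a constant $N=c$ the first equality reads $h_M=h_{M+c}+c\,h_M*h_{M+c}$. Evaluating it at a hypothetical first zero of $h_M$ shows that

$$c>0,\quad h_{M+c}\ge0\text{ on }[0,L]\qquad\Longrightarrow\qquad h_M>0\text{ on }(0,L].\tag{8}$$

For the power law $B_\alpha(t)=t^{-\alpha}/\Gamma(1-\alpha)$ the Laplace transform of $h$ is $1/(s^2+s^\alpha)$, so

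$$h_{B_\alpha}(t)=tE_{2-\alpha,2}(-t^{2-\alpha}),\qquad E_{\beta,2}(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(\beta n+2)}.$$

We use one published fact about this Mittag-Leffler function (Ref. [4], Theorem 6.1.5, in the form stated in Ref. [5], Theorem 6). *There is $\beta_*\in(1.55,1.636)$ such that, for $1<\beta<2$, $E_{\beta,2}$ has a real zero if and only if $\beta\ge\beta_*$.* Define

$$\alpha_c=2-\beta_*.\tag{9}$$

By continuity $h_{B_{\alpha_c}}\ge0$, and this function has a first zero $T_c$. Theorem 4 will confirm that Eq. (9) is the exponent of Refs. [2,3].

The constant $\beta_*$ is not new [4–7]. Diethelm and Usman [5] certify a bound equivalent to $\alpha_c>0.40088479365$, and their numerical evidence gives $\alpha_c<0.40088479370$ and $T_c\approx5.21$. Our proofs do not use these digits.

For other kernels, explicit solutions and long time asymptotics have been studied extensively [8–10]. Sufficient conditions for non-oscillation are known for second order delay equations [11]. The usual way to transfer positivity between kernels is subordination [12–14]. It gives $h_K\ge0$ when $f(s)=[s/\hat K(s)]^{1/(2-\alpha_c)}$ is a Bernstein function, because $\hat h_K=(f/s)^2\,\hat h_{B_{\alpha_c}}(f)$ is then completely monotone. This hypothesis constrains every derivative of $f$, and it can fail under the first condition in Eq. (2) (Sec. VI B).

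We work in the time domain and address three questions. (i) What shape can the response have before it vanishes? (ii) Which changes of the kernel favor oscillation? (iii) Which kernels allow over-damped motion?

## III. The General Solution

In this section $M$ is real, nonincreasing and locally integrable.

### A. The first swing

**Theorem 1.** *Suppose that $h=h_M$ has a zero, and let $T$ be the first one. Then $(\ln h)''<0$ on $(0,T)$. If in addition $\dot h(T)=0$, then $h(t)>0$ for all $t>T$.*

The idea is to restart the equation at a double zero. Let $z$ solve $\dot z+M*z=b$ with $b$ constant. Suppose that $z\ge0$ on $[0,t_1]$ and $z(t_1)=\dot z(t_1)=0$. Then $b=(M*z)(t_1)$, and $y(t)=z(t_1+t)$ solves $\dot y+M*y=R$, $y(0)=0$, with

$$R(t)=\int_0^{t_1}[M(u)-M(u+t)]\,z(t_1-u)\,du.$$

This function is continuous and nondecreasing, and $R(0)=0$. Integrating $y=v*R$ by parts, we obtain

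$$z(t_1+t)=\int_0^th(t-u)\,dR(u).\tag{10}$$

Now put $\rho=-\dot h/h$ on $(0,T)$. Near zero, $\dot\rho=(v^2-h\dot v)/h^2>0$. Suppose that $\dot\rho$ first vanishes at some $t_1<T$. Set $\lambda=\rho(t_1)$ and

$$z=\dot h+\lambda h=h\,(\lambda-\rho).$$

By Eq. (4), $\dot z+M*z=\lambda$. Also $z\ge0$ on $[0,t_1]$ and $z(t_1)=\dot z(t_1)=0$. Since $h\ge0$ on $[0,T]$, Eq. (10) gives $z\ge0$ on all of $[0,T]$. Thus $e^{\lambda t}h(t)$ is nondecreasing there, which contradicts $h(T)=0$. This proves the first assertion.

If $\dot h(T)=0$, apply Eq. (10) with $z=h$ and $t_1=T$. The kernel is not constant on $(0,T)$, since a nonzero solution of $\ddot h+\mathrm{const}\cdot h=0$ has no double zero. Hence $R(t)>0$ for all $t>0$, and $h>0$ on $(T,2T]$. At a next zero $T+t$, the integrand in Eq. (10) would be positive except at finitely many points. As $dR$ has no atoms, this is impossible. ∎

Failure of concavity persists under small perturbations, so we have the following test.

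**Corollary.** *If $h_M>0$ on $(0,L]$ and $\ln h_M$ is not concave there, then $h_M>0$ for all times. The same holds for all nonincreasing kernels sufficiently close to $M$ in $L^1(0,L)$.*

### B. Comparison of two kernels

Let $T$ be the first zero of $h=h_M$. By Eq. (7), a perturbation $N$ changes $h(T)$ to first order by

$$\delta h(T)=-\int_0^TN(u)P(u)\,du,\qquad P(u)=p(T-u).\tag{11}$$

We claim that there is $\tau\in[0,T)$ such that

$$P<0\ \text{ on }(0,\tau),\qquad P>0\ \text{ on }(\tau,T).\tag{12}$$

This follows from Theorem 1 by the classical variation diminishing argument for log-concave functions [15,16], which is short enough to repeat. Since $\rho$ is strictly increasing, $v$ has a single zero $t_*$ in $(0,T)$, where it changes from positive to negative. Clearly $p>0$ on $(0,t_*]$. For $t_*<t\le T$, with $h=0$ at negative arguments,

$$\frac{p(t)}{h(t-t_*)}=\int_0^Tv(u)\,\frac{h(t-u)}{h(t-t_*)}\,du.$$

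The ratio in the integrand is strictly decreasing in $t$ for $u<t_*$, where $v>0$. It is nondecreasing in $t$ for $u>t_*$, where $v<0$. The left side is therefore strictly decreasing, which proves Eq. (12).

Let $B>0$, and let $w$ be monotone and nonconstant on $(0,T)$, with $B$ and $wB$ integrable. If $g=w(\tau+)$ is finite, Eqs. (11) and (12) give, for $N=(g-w)B$,

$$\delta h(T)=\int_0^T(w-g)BP\,du\quad\begin{cases}<0,&w\text{ nonincreasing},\\>0,&w\text{ nondecreasing}.\end{cases}\tag{13}$$

We also need to lift a zero. Suppose that $h\ge0$ on $[0,L]$, with first zero $T\le L$, and that $\delta h(T)>0$ in a direction $N$. Then

$$h_{M+\epsilon N}>0\ \text{ on }(0,L]\quad\text{for all small }\epsilon>0.\tag{14}$$

Indeed, either $T=L$ or the zero is double, so by Theorem 1 it is the only zero in $(0,L]$. Near $T$, positivity follows from Eq. (7). Elsewhere it follows from continuous dependence.

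**Theorem 2.** *Let $K$ and $B>0$ be memory kernels, and let $c$ be real. Suppose that on $(0,L]$ the ratio $w=K/B$ is monotone, with values in $I=[m_1,m_2]\subset[0,\infty)$.*

*(i) If $w$ is nonincreasing and $h_{\gamma B+c}>0$ on $(0,L]$ for every $\gamma\in I$, then $h_{K+c}>0$ on $(0,L]$.*

*(ii) If $w$ is nondecreasing and $h_{K+c}\ge0$ on $[0,L]$, then $h_{\gamma B+c}\ge0$ on $[0,L]$ for some $\gamma\in I$.*

To prove this, consider the compact triangle of nonincreasing kernels

$$M=\theta K+\eta B+c,\qquad0\le\theta\le1,\qquad m_1(1-\theta)\le\eta\le m_2(1-\theta).$$

Its vertex $\theta=1$ is $K+c$, and its side $\theta=0$ consists of the kernels $\gamma B+c$ with $\gamma\in I$. For $\theta>0$, $g\in I$ and small $\epsilon>0$, the move

$$(\theta,\eta)\to(\theta-\epsilon,\eta+\epsilon g)\tag{15}$$

stays in the triangle and adds $\epsilon(g-w)B$ to the kernel.

(i) Suppose that $h_{K+c}$ has a zero in $(0,L]$. The points of the triangle whose response has such a zero form a nonempty compact set. Choose one with minimal $\theta$. By hypothesis $\theta>0$. Let $T$ be its first zero, and make the move (15) with $g=w(\tau+)$. If $w$ is constant on $(0,T)$, then $h(T)$ remains zero. Otherwise it becomes negative, by Eq. (13). Both outcomes contradict minimality.

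(ii) The points with $h\ge0$ on $[0,L]$ form a nonempty compact set. Choose one with minimal $\theta$, and suppose that $\theta>0$. If $h>0$ on $(0,L]$, any small move stays in the set. Otherwise let $T$ be the first zero and take $g=w(\tau+)$. If $w$ is nonconstant on $(0,T)$, the move stays in the set by Eqs. (13) and (14). If $w$ is constant there, $h$ is unchanged on $[0,T]$. Then either $T=L$, or the zero is double and Theorem 1 keeps $h$ nonnegative. Every case contradicts minimality, so $\theta=0$. ∎

Equation (12) gives a precise form to the cage picture of Ref. [3]. Memory at lags shorter than $\tau$ acts as friction and raises $h(T)$. Memory at longer lags acts as a spring and lowers it.

## IV. Existence of Over-Damped Motion

### A. Critical point $\omega_m$

For a memory kernel $K$, let $\omega_m(K)$ be the supremum of those $\omega>0$ for which $h_{K+\omega^2}\ge0$. Put $\omega_m=0$ if there are none.

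This number is finite. As $\omega\to\infty$, the rescaled kernel $1+\omega^{-2}K(t/\omega)$ tends locally in $L^1$ to the constant $1$, whose response is $\sin t$. By Eq. (8) and closedness,

$$C_x\text{ is monotonic}\iff0<\omega\le\omega_m(K).$$

The existence of the phase can be read from the free particle.

**Theorem 3.** *For every memory kernel, $\omega_m(K)>0$ if and only if $h_K(t)>0$ for all $t>0$.*

Necessity follows from Eq. (8). Sufficiency requires control at all times and is proved in Appendix A.

### B. Critical exponent $\alpha_c$

Call $K$ *exceptional* if, for some $\gamma>0$, it equals $\gamma B_{\alpha_c}$ on the interval $0<t<T_c\gamma^{-1/(2-\alpha_c)}$.

**Theorem 4.** *Let $K$ be a memory kernel that is not exceptional.*

*(a) If $t^{\alpha_c}K(t)$ is nonincreasing, then $\omega_m(K)>0$. Moreover $h_K>0$, so the free mean square displacement is strictly increasing.*

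*(b) If $t^{\alpha_c}K(t)$ is nondecreasing, then $C_x$ is non-monotonic for every $\omega>0$. Moreover $h_K$ changes sign, so the free mean square displacement is non-monotonic.*

*For an exceptional kernel, $h_K$ is nonnegative with exactly one zero, and $\omega_m(K)=0$.*

The last assertion follows from Theorems 1 and 3, since an exceptional kernel has the same double first zero as $\gamma B_{\alpha_c}$.

For the rest, write $B=B_{\alpha_c}$ and $w=K/B$. If $h_K$ has a first zero $T$ and $w$ is constant on $(0,T)$, then Eq. (6) shows that $K$ is exceptional. Under our hypothesis, $w$ is therefore nonconstant on $(0,T)$ whenever $T$ exists.

*Part (a).* By Eqs. (6) and (8), $h_{\gamma B-\epsilon}>0$ for all $\gamma\ge0$ and $\epsilon>0$. Apply Theorem 2(i) to $\min(K,nB)$, with $c=-\epsilon$, $I=[0,n]$ and arbitrary $L$. Letting $\epsilon\to0$ and $n\to\infty$, we find that

$$h_K\ge0\quad\text{for every memory kernel with }K/B\text{ nonincreasing}.\tag{16}$$

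Suppose that $h_K$ has a first zero $T$. Equation (16) applies to every positive multiple of $K$, so Eq. (11) forces $\int_0^TKP\,du=0$. Hence $\tau>0$, and $g=w(\tau+)$ is finite. Equation (16) also applies to

$$K_\epsilon=(1-\epsilon)K+\epsilon gB=K+\epsilon(g-w)B.\tag{17}$$

But Eq. (13) gives $h_{K_\epsilon}(T)<0$ for small $\epsilon>0$, a contradiction. Thus $h_K>0$, and Theorem 3 gives $\omega_m>0$.

*Part (b).* Suppose that $h_{K+\omega^2}\ge0$ for some $\omega>0$. For each $L$, Theorem 2(ii) with $I=[0,w(L)]$ provides $\gamma_L\ge0$ such that $h_{\gamma_LB+\omega^2}\ge0$ on $[0,L]$. By Eq. (8), $h_{\gamma_LB}$ has no zero in $(0,L]$. Therefore $\gamma_L<(T_c/L)^{2-\alpha_c}$. Letting $L\to\infty$ gives $\sin\omega t\ge0$ for all $t$, which is false. So $\omega_m=0$ for every memory kernel with $K/B$ nondecreasing.

By Theorem 3, $h_K$ has a first zero $T$. Suppose that $h_K\ge0$, and define $K_\epsilon$ by Eq. (17) with $g=w(\tau+)$. Equations (13) and (14) give $h_{K_\epsilon}>0$ on $(0,2T]$ for small $\epsilon>0$. By Theorem 1 and continuity,

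$$h_{K_\epsilon}(T)^2<h_{K_\epsilon}(T/2)\,h_{K_\epsilon}(3T/2),$$

so $h_{K_\epsilon}$ is not log-concave. The Corollary and Theorem 3 then give $\omega_m(K_\epsilon)>0$. This contradicts the preceding paragraph, because $K_\epsilon/B$ is nondecreasing. Hence $h_K$ changes sign. ∎

### C. The phase boundary

Write $\kappa_m(\alpha)=\omega_m(B_\alpha)$, as in Ref. [3]. Scaling gives $\omega_m(\gamma B_\alpha)=\kappa_m(\alpha)\gamma^{1/(2-\alpha)}$. This curve also constrains other kernels.

**Theorem 5.** *Let $\alpha_c<\alpha<1$, and let $K$ be a memory kernel such that $K/B_\alpha$ tends monotonically to $\gamma\in(0,\infty)$ as $t\to\infty$. Then*

$$\omega_m(K)\ \begin{cases}\ge\kappa_m(\alpha)\,\gamma^{1/(2-\alpha)},&K/B_\alpha\text{ nonincreasing},\\[2pt]\le\kappa_m(\alpha)\,\gamma^{1/(2-\alpha)},&K/B_\alpha\text{ nondecreasing}.\end{cases}\tag{18}$$

In the first case, take $\omega$ below the stated bound. By Eq. (8), $h_{\gamma'B_\alpha+\omega^2}>0$ for all $\gamma'\ge\gamma$. Apply Theorem 2(i) to $\min(K,nB_\alpha)$ with $I=[\gamma,n]$, and let $n\to\infty$.

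In the second case, suppose that $h_{K+\omega^2}\ge0$ with $\omega>0$. Theorem 2(ii) provides $\gamma_L\in[0,\gamma]$ for each $L$. A limit point $\gamma'$ as $L\to\infty$ has $h_{\gamma'B_\alpha+\omega^2}\ge0$ at all times. Hence $\omega\le\kappa_m(\alpha)\gamma'^{1/(2-\alpha)}$, with $\gamma'\le\gamma$. ∎

Both bounds are attained by $K=\gamma B_\alpha$. In Appendix B we show that $\kappa_m^2$ is real analytic on $[\alpha_c,1)$, and that

$$\kappa_m(\alpha)=A\sqrt{\alpha-\alpha_c}\,\bigl[1+O(\alpha-\alpha_c)\bigr],\qquad A^2=\frac{\int_0^{T_c}B_{\alpha_c}(u)P(u)\ln(u/\tau)\,du}{(h*h)(T_c)}>0.\tag{19}$$

Here $h$, $P$ and $\tau$ belong to $B_{\alpha_c}$. This proves the square root law observed in Ref. [3] and determines its amplitude.

## V. Examples

### A. Cutoff power laws

Let $K=t^{-\alpha}w(t)$ with $\alpha_c<\alpha<1$, where $w\not\equiv0$ is any bounded, nonnegative, nonincreasing cutoff. It may be exponential or algebraic, as in Ref. [9], or abrupt. By Theorem 4(a), an over-damped phase exists for every friction strength and every cutoff time.

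For $K=\gamma(t+t_0)^{-\alpha}$ the local exponent is $\alpha t/(t+t_0)$. If $0<\alpha\le\alpha_c$, Theorem 4(b) excludes over-damped motion for all $\gamma$, $t_0$ and $\omega$.

### B. Crossover kernels

When $a(t)$ crosses $\alpha_c$, the friction strength matters.

**Theorem 6.** *Let $K>0$ be a $C^1$ memory kernel with monotone local exponent and $a(0+)<1$. Suppose that $\alpha_c$ lies strictly between $a(0+)$ and $a(\infty)\le\infty$. Then there is $\gamma_*\in(0,\infty)$ with the following property. If $a$ is nondecreasing, $\gamma K$ has an over-damped phase for $\gamma<\gamma_*$ and none for $\gamma>\gamma_*$. If $a$ is nonincreasing, the two ranges are exchanged.*

The proof is in Appendix C. The first case includes $t^{-\alpha}\exp[-(t/t_0)^\nu]$ with $0\le\alpha<\alpha_c$ and $\nu>0$. It also includes $(t+t_0)^{-\alpha}$ with $\alpha>\alpha_c$, so a tail exponent above $\alpha_c$ does not by itself ensure over-damped motion. The second case includes a sum of two power laws with exponents in $(0,1)$ on opposite sides of $\alpha_c$.

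## VI. Response to an External Field

### A. Anharmonic potentials

A standard Sturm-type argument carries Theorem 4 over to nonlinear forces; see Ref. [17] for related comparison principles. Replace $\omega^2x$ in Eq. (3) by $U'(x)$, with $U\in C^2$. Take two solutions with the same noise and initial position, whose initial velocities differ by $\epsilon>0$. Their difference $\epsilon y$ obeys $\ddot y+K*\dot y+k(t)y=0$, where $k(t)$ is the average of $U''$ between the two positions. For any constant $c$,

$$y=h_{K+c}+h_{K+c}*[(c-k)y].\tag{20}$$

In case (a) of Theorem 4, suppose that $U''\le\omega_m^2$ and take $c=\omega_m^2$. Every term in the iteration of Eq. (20) is nonnegative. The two trajectories never cross, for any realization of the noise.

In case (b), suppose that $U''\ge0$ and take $c=0$. If $y$ were positive on $(0,T]$, with $T$ the first zero of $h_K$, Eq. (20) would give $y(T)\le0$. The trajectories therefore meet again by time $T$, in every convex potential.

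### B. Resonance and loss

Reference [3] found three further exponents, $0.441$, $0.527$ and $0.707$. They govern the peaks of $|\chi|$ and of the loss $\operatorname{Im}\chi$, where $\chi(\Omega)=\hat h_{K+\omega^2}(-i\Omega)$. These exponents have no analogue of Theorem 4(a).

To see this, take any $\alpha\in[\alpha_c,1)$, and let $K=\gamma B_\alpha$ for $t<1$ and $K=0$ afterwards. Then $t^\alpha K$ is nonincreasing. Write $s\hat K=\gamma\phi$. Integration by parts gives, for large $|s|$ with $\operatorname{Re}s\ge0$,

$$\phi=s^\alpha-B_\alpha(1)e^{-s}+O(|s|^{-1}),\qquad\frac1\phi=s^{-\alpha}+B_\alpha(1)s^{-2\alpha}e^{-s}+o(|s|^{-2\alpha}).\tag{21}$$

Put $s=-i\Omega$. Over one period of $e^{-s}$, the first term of $1/\phi$ changes by $o(\Omega^{-2\alpha})$, while the second traces a circle of radius proportional to $\Omega^{-2\alpha}$. So $|1/\phi|$ and $\operatorname{Im}(1/\phi)$ rise and fall infinitely often.

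As $\gamma\to\infty$, $\gamma\chi\to1/\phi$ on compact intervals of large $\Omega$, uniformly for $\omega\le1$. Both $|\chi|$ and the loss can therefore have arbitrarily many peaks, however close $\alpha$ is to one.

At $\alpha=\alpha_c$, Eq. (21) also shows that $(s^2/\phi)^{1/(2-\alpha_c)}$ has negative real part at some points of the imaginary axis. It is not a Bernstein function, so the subordination argument of Sec. II does not give Eq. (16).

## VII. Summary

The critical exponent of the fractional Langevin equation is a sharp threshold for the local decay rate of a general nonincreasing memory kernel. This follows from two facts: the sign of the response is settled during its first swing, and kernels with a monotone ratio can be compared. The same facts give a single critical friction for monotone crossovers, sharp bounds on $\omega_m$, and the square root law at $\alpha_c$.

For a local exponent that is not monotone and crosses $\alpha_c$, we have only the general tests of Theorems 1–3. The threshold for zero crossings of $C_x$, called $\omega_z$ in Ref. [3], has not been treated.

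## Appendix A: Proof of Theorem 3

Let $h=h_K>0$. If $h$ is not log-concave, the Corollary gives $h_{K+\omega^2}>0$ for small $\omega$. Assume then that $h$ is log-concave on $(0,\infty)$.

If $v$ were negative somewhere, $h$ would decay exponentially. In that case

$$(K*h)(t)\le\sup_{[t/2,t]}h\int_0^{t/2}K\,du+K(t/2)\int_0^\infty h\,du\longrightarrow0,$$

and Eq. (4) would give $\dot h\to1$, a contradiction. Thus $v\ge0$.

It follows that $1\ge(K*h)(t)\ge h(1)\int_0^{t-1}K\,du$ for $t>1$. We record the consequence: *if $K$ is not integrable and $h_K>0$, then $h_K$ is not log-concave.*

Since $\dot v=-K*v\le0$, we have $\dot v(t)\le-v(t)\int_0^tK\,du$. Hence $J=\int_0^\infty e^{\lambda t}v\,dt$ is finite for some $\lambda>0$.

Take $\omega^2J<\lambda$, and let $C$ solve $\dot C=-\omega^2v*C$ with $C(0)=1$. The function $E=e^{\lambda t}C$ obeys

$$\dot E=\lambda E-\omega^2(e^{\lambda\,\cdot}v)*E,\qquad\dot E(0)=\lambda.$$

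As long as $E$ has been increasing, $\dot E\ge(\lambda-\omega^2J)E>0$. So $E$ increases forever, and $C>0$.

Finally, $y=v*C$ satisfies $\dot y+K*y=C=1-\omega^2\int_0^ty\,du$. Thus $h_{K+\omega^2}=y\ge0$. ∎

## Appendix B: The critical line of the power law

Let $\alpha\in[\alpha_c,1)$, $c=\kappa_m(\alpha)^2$ and $M=B_\alpha+c$. Then $h=h_M\ge0$. We first show that $h$ has a zero. At $\alpha_c$ this is already known.

For $\alpha>\alpha_c$ we have $c>0$. Suppose that $h>0$. By the Corollary and the maximality of $c$, $h$ must be log-concave. The inequality $\dot h\le1-c\int_0^th\,du$ forces $\int_0^\infty h\,du\le1/c$, so $h$ decays exponentially. Its Laplace transform would then be analytic at $s=0$. But the transform is $1/(s^2+s^\alpha+c)$, which has a branch point there.

So $h$ has a double first zero $T$. Since $\int_0^Tv\,du=0$,

$$\ddot h(T)=-\int_0^T[M(u)-M(T-t_*)]\,v(T-u)\,du>0,$$

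because the two factors have opposite signs. Equation (7) gives $\partial_ch(T)=-(h*h)(T)<0$.

The series

$$h_{B_\alpha+c}(t)=\sum_{j,k\ge0}\binom{j+k}{j}\frac{(-1)^{j+k}c^k\,t^{1+(2-\alpha)j+2k}}{\Gamma(2+(2-\alpha)j+2k)}$$

shows that $h$ is jointly analytic in $(t,\alpha,c)$ for $t>0$. The Jacobian of $(h,\dot h)$ with respect to $(t,c)$ at the double zero equals $(h*h)(T)\,\ddot h(T)\ne0$. The equations $h=\dot h=0$ therefore have a local analytic solution $T(\alpha)$, $c(\alpha)$.

By continuity and $\ddot h(T)>0$, $T(\alpha)$ remains the first zero. Theorem 1 and Eq. (8) then identify $c(\alpha)$ as the largest $c$ with $h_{B_\alpha+c}\ge0$. For $\alpha\ge\alpha_c$ this is $\kappa_m(\alpha)^2$, which proves analyticity.

Differentiating $h=0$ along the curve and using Eq. (11), we obtain

$$(h*h)(T)\,c'(\alpha)=\int_0^T\left[\ln u-\frac{\Gamma'(1-\alpha)}{\Gamma(1-\alpha)}\right]B_\alpha(u)P(u)\,du.$$

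At $\alpha_c$, every positive multiple of $B_{\alpha_c}$ has nonnegative response. Hence $\int_0^TB_{\alpha_c}P\,du=0$ and $\tau>0$. We may therefore replace the bracket by $\ln(u/\tau)$, and Eq. (12) makes the integral positive. Since $c(\alpha_c)=0$, Eq. (19) follows. ∎

## Appendix C: Proof of Theorem 6

Let $Z$ be the set of $\gamma>0$ for which $h_{\gamma K}$ has a zero. By Theorem 3, these are exactly the strengths with no over-damped phase.

*Limiting kernels.* For $\gamma=1/[\ell^2K(\ell)]$, Eq. (6) transforms $\gamma K$ into $K(\ell t)/K(\ell)$. By dominated convergence, this tends locally in $L^1$ to $t^{-a(0+)}$ as $\ell\to0$. If $\sup a<1$, it also tends to $t^{-a(\infty)}$ as $\ell\to\infty$.

For an exponent in $[0,\alpha_c)$, the limiting response changes sign, by Theorem 4 or because it is a sine. For an exponent in $(\alpha_c,1)$, it is positive and, by Appendix A, not log-concave. Both behaviors persist for nearby kernels, the second by the Corollary. Thus $Z$ and its complement are both nonempty if $\sup a<1$. If $\sup a\ge1$, then $a$ is nondecreasing, and the limit $\ell\to0$ still shows that $Z$ is nonempty.

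*A scaling identity.* Let $\gamma\in Z$ and $M=\gamma K$, with first zero $T$. Put

$$F=\int_0^TMP\,du=-\gamma\,\partial_\gamma h(T),$$

where the derivative is taken at fixed time. Differentiating Eq. (6) at $\lambda=1$ gives $\int_0^T(2-a)MP\,du=-T\dot h(T)$. Hence

$$[2-a(\tau+)]\,F=-T\dot h(T)+\int_0^T[a(u)-a(\tau+)]\,MP\,du.\tag{22}$$

If the zero is double, $a$ is nonconstant on $(0,T)$. Otherwise Theorem 1 would give a power law of exponent $a(0+)\ne\alpha_c$ a nonnegative response with a zero, contrary to the preceding paragraph.

*Nondecreasing $a$.* By Eq. (12), both terms on the right of Eq. (22) are nonnegative, and at least one is positive. So $F\ne0$ on $Z$.

Let $Z_L$ be the set of $\gamma$ with a zero in $(0,L]$. It is closed and bounded away from $0$. The first zero is continuous on $Z_L$, because a simple zero persists and a double first zero is the only zero. Hence $F$ is continuous on $Z_L$.

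If $F$ were negative somewhere on $Z_L$, there would be a least such $\gamma$. A slightly smaller $\gamma$ makes $h(T)$ negative. It therefore lies in $Z_L$ and still has $F<0$, a contradiction. Thus $F>0$ throughout.

Consequently a small increase of $\gamma$ never leaves the closed set $Z_L$. It follows that $Z$ contains every number larger than one of its elements. This finishes the proof when $\sup a<1$.

If $\sup a\ge1$, we still need one strength outside $Z$. Let $B$ equal $K$ near zero and have local exponent $\min(a,1/2)$. The case just proved gives $\gamma_0>0$ such that $h_{\gamma B}>0$ for $0\le\gamma\le\gamma_0$. The ratio $\gamma_0K/B$ is nonincreasing with values in $[0,\gamma_0]$. Theorem 2(i) then gives $\gamma_0\notin Z$.

*Nonincreasing $a$.* Now $\sup a<1$, so $K$ is not integrable. By Appendix A and the Corollary, the complement of $Z$ is open.

Suppose that one of its component intervals has a finite right endpoint. There the response is nonnegative and has a double first zero $T$. Equations (12) and (22) give $F<0$. A slightly smaller $\gamma$ then makes $h(T)$ negative, which is impossible inside that interval. The complement of $Z$ is therefore a half-line $(\gamma_*,\infty)$, and $\gamma_*>0$ because $Z$ is nonempty. ∎
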